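\documentclass{amsart}
\usepackage{amssymb, amsmath, bm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\bx}{\bm x}
\newcommand{\by}{\bm y}
\newcommand{\bz}{\bm z}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title{Tight universal quadratic forms of almost logarithmic rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11E12, 11H55; Secondary 11H71}
\keywords{Tight universal quadratic forms, minimal vectors}

\begin{abstract}
Let $t(n)$ be the least rank of a positive definite integral quadratic form whose nonzero values are precisely $n,n+1,n+2,\dots$. Kim and Oh showed that $\log n\ll t(n)\ll\sqrt n$. We prove that $t(n)=(\log n)^{1+o(1)}$. More generally, for any fixed $m$, there is an integral lattice of rank $(\log n)^{1+o(1)}$ whose sublattices of rank $m$ are, up to isometry, precisely the integral lattices of rank $m$ and minimum at least $n$. The exponent $1$ is best possible for every $m$.
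\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a positive definite quadratic form with an integral Gram matrix, and let $\mathcal T(n)=\{n,n+1,n+2,\dots\}$. Following Kim and Oh \cite{ko}, we call $f$ {\it tight $\mathcal T(n)$-universal} if its nonzero values at integer vectors make up exactly $\mathcal T(n)$, and we write $t(n)$ for the least rank of such a form. Lagrange's theorem is the case $n=1$. For large $n$, the form has to take a great many values just above its minimum, and this forces the rank to grow. Kim and Oh proved that
$$
\log_2(n+4)\le t(n)\le \tfrac32\sqrt n+7.
$$
Tight universality has since been studied for sums of polygonal numbers (see \cite{kk} and \cite{k}).

The question extends to representations of forms by forms. Let $\mathcal T_m(n)$ be the set of positive definite integral forms of rank $m$ and minimum at least $n$. We call $f$ {\it tight $\mathcal T_m(n)$-universal} if the forms of rank $m$ that it represents are exactly those in $\mathcal T_m(n)$, and we write $t_m(n)$ for the least rank of such a form. Thus $t_1(n)=t(n)$, while $t_m(1)$ is the least rank of an $m$-universal form (see \cite{oh}).

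In this article, we determine the exponent of growth of all these functions. We prove that there is an absolute constant $C$ such that
$$
\log n\le t_m(n)\le \log n\cdot 2^{\,C\sqrt{\log\log n}\,\log\log\log n}
$$
whenever $n$ is sufficiently large in terms of $m$. Here and below, logarithms are to the base $2$. In particular, $t_m(n)=(\log n)^{1+o(1)}$. We do not decide whether $t(n)=O(\log n)$; see Remark \ref{rmkgap}.

The upper bound in \cite{ko} comes from perturbing a root lattice by a diagonal form, so that its minimal vectors acquire consecutive norms. We keep this idea. To reach the rank $(\log n)^{1+o(1)}$, however, we need lattices in $\z^N$ with $2^{N^{1-o(1)}}$ minimal vectors. The recent constructions of Laarhoven and Kominers \cite{lk} and of Bennett, Hhan, Li and Stephens-Davidowitz \cite{bhls} guarantee $2^{c\sqrt N}$. Like them, we select vectors of constant weight by congruence conditions and the pigeonhole principle. Our congruences are modeled on Micciancio's tower of BCH codes \cite{m}. The main additional step is to compress the resulting lattice into far fewer coordinates without creating short vectors. For this we use the expanders of Guruswami, Umans and Vadhan \cite{guv}, together with a gluing argument in the spirit of the local testing of product codes \cite{bs}.

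The compression is constructed in Section 2 and applied in Section 3. The bound for $t(n)$ is proved in Section 4. In Section 5, we use Minkowski's reduction theory to treat $t_m(n)$.

A {\it $\z$-lattice} is a free $\z$-module $L$ of finite rank with a positive definite quadratic map $Q$ whose Gram matrices are integral. We identify $\z$-lattices with quadratic forms, and $\min(L)$ is the least value of $Q$ on nonzero vectors. A $\z$-lattice of rank at least $m$ has each of its vectors in a sublattice of rank $m$. Hence $L$ is tight $\mathcal T_m(n)$-universal if and only if $\min(L)\ge n$ and $L$ represents every member of $\mathcal T_m(n)$.

For a finite set $Z$, let $\z[Z]$ be the group of functions $Z\to\z$, and let $1_S$ be the characteristic function of $S\subseteq Z$. The {\it weight} $\wt(v)$ of $v\in\z[Z]$ is the size of its support. A map $g:Z\to Z'$ induces a homomorphism $\z[Z]\to\z[Z']$ by
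$$
(gv)(z')=\sum_{g(z)=z'}v(z).
$$
This homomorphism preserves the sum of the values and does not increase the weight.

\section{Lifting vectors of small weight}

In this section, we construct a short list of maps from a finite field $E$ onto much smaller sets with the following property: if the images of $v\in\z[E]$ have small total weight, then they are also the images of a vector of small weight.

Let $r\ge2$ be an integer, and put
$$
h=2^r,\qquad T=h^r,\qquad \nu=9(r+1),\qquad \varepsilon=\tfrac1{64}.
$$
Let $q$ be the least power of $2$ with $\varepsilon q\ge\nu rh$. Let $F$ be the field with $q$ elements, and let $E=F[\xi]/(\phi)$, where $\phi$ is irreducible of degree $\nu$. For $a\in E$, let $a_i\in F[\xi]$ be the polynomial of degree less than $\nu$ whose class is $a^{h^i}$. For $y\in F$, we define
$$
\pi_y:E\to F^r,\qquad \pi_y(a)=(a_0(y),a_1(y),\dots,a_{r-1}(y)).
$$
This map is additive, since $h$ is a power of $2$. The first part of the next lemma is due to Guruswami, Umans and Vadhan \cite{guv}, and we recall their proof.

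\begin{lem}\label{lemguv}
The maps $\pi_y$ have the following properties.
\begin{enumerate}
\item If $S\subseteq E$ and $|S|\le T$, then $\sum_{y\in F}|\pi_y(S)|\ge(1-\varepsilon)q|S|$.
\item For $1\le j<T$, there are maps $\psi_{j,y}:F^r\to E$ such that $a^j=\sum_{y\in F}\psi_{j,y}(\pi_y(a))$ for all $a\in E$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0\le j<T$, write $j=\sum_{i<r}j_ih^i$ in base $h$, and let $M_j=\prod_iY_i^{j_i}$. The polynomial $M_j(a_0,\dots,a_{r-1})\in F[\xi]$ has degree less than $\varepsilon q$, and its class in $E$ is $a^j$. By Lagrange interpolation, it equals $\sum_yM_j(\pi_y(a))\ell_y$, where the polynomials $\ell_y$ do not depend on $a$. Reducing modulo $\phi$ proves (2).

Suppose that (1) fails for $S$. By counting coefficients, there is a nonzero polynomial
$$
R=\sum_{0\le j<|S|}R_j(\xi)M_j,\qquad \deg R_j<(1-\varepsilon)q,
$$
which vanishes at $(y,\pi_y(a))$ for all $y\in F$ and $a\in S$. Since $\phi$ has no root in $F$, we may assume that $\phi$ does not divide every $R_j$. For $a\in S$, the polynomial $R(\xi,a_0,\dots,a_{r-1})$ has degree less than $q$ and vanishes on $F$, so it is zero. Reducing modulo $\phi$, we obtain a nonzero polynomial over $E$ of degree less than $|S|$ which vanishes on $S$. This is impossible.
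\end{proof}

We next choose an additive subgroup $X\subset E$ such that
$$
|X|=q^{r+1}\quad\text{and}\quad \pi_y(X)=\pi_y(E)\ \text{ for all } y\in F.
$$
To see that it exists, note that fewer than $q^{r+1}$ subgroups of index $2$ contain one of the kernels $\ker\pi_y$. If we draw $(r+1)\log q$ elements of $E$ at random, they all lie in a given subgroup of index $2$ with probability $q^{-r-1}$. Hence some such elements generate a subgroup that maps onto every $\pi_y(E)$, and we enlarge it to have order $q^{r+1}$.

Let $b_1,\dots,b_s$ be an $\mathbb F_2$-basis of a complement of $X$, so that $s=8(r+1)\log q$. Choose $f_{l,y}\in X$ with $\pi_y(f_{l,y})=\pi_y(b_l)$. For $I\subseteq\{1,\dots,s\}$, let $E_I$ be the subgroup generated by $X$ and the $b_l$ with $l\in I$. Let $p_{I,y}$ be the additive endomorphism of $E$ which fixes $X$ pointwise and satisfies
$$
p_{I,y}(b_l)=\begin{cases}f_{l,y}&\text{if $l\in I$},\\ b_l&\text{otherwise}.\end{cases}
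$$
It projects $E_J$ onto $E_{J-I}$. For disjoint sets $I$ and $I'$, the maps $p_{I,y}$ and $p_{I',y'}$ commute, and $p_{I,y}p_{I',y}=p_{I\cup I',y}$. Since $\pi_yp_{I,y}=\pi_y$, Lemma \ref{lemguv} gives
\begin{equation}\label{eqset}
\sum_{y\in F}|p_{I,y}(S)|\ge(1-\varepsilon)q|S|\qquad\text{if $|S|\le T$}.
\end{equation}
For any map $g$, at most $2(|S|-|g(S)|)$ points of $S$ share their image with another point of $S$. Applying this to the support of $v\in\z[E]$, we obtain
\begin{equation}\label{eqwt}
\sum_{y\in F}\wt(p_{I,y}v)\ge(1-2\varepsilon)q\,\wt(v)\qquad\text{if $\wt(v)\le T$}.
\end{equation}

\begin{lem}\label{lemglue}
Let $J\subseteq\{1,\dots,s\}$ be the disjoint union of $J_1,J_2,J_3$, and write $p_{i,y}=p_{J_i,y}$. For $1\le i\le3$ and $y\in F$, let $u_{i,y}\in\z[E_{J-J_i}]$. Assume that
\begin{enumerate}
\item $p_{j,y'}u_{i,y}=p_{i,y}u_{j,y'}$ for all $i\ne j$ and all $y,y'\in F$;
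\item $\sigma:=\sum_{i,y}\wt(u_{i,y})\le T$.
\end{enumerate}
Then there is $v\in\z[E_J]$ with $\wt(v)\le\sigma$ such that $p_{i,y}v=u_{i,y}$ for all $i$ and $y$.
\end{lem}

\begin{proof}
We use induction on $\sigma$, the case $\sigma=0$ being clear. It suffices to find $z\in E_J$ and an integer $c\ne0$ such that $u_{i,y}(p_{i,y}(z))=c$ for more than half of the $3q$ pairs $(i,y)$. Indeed, subtracting $p_{i,y}(c1_{\{z\}})$ from each $u_{i,y}$ then preserves (1) and decreases $\sigma$.

For $\by=(y_1,y_2,y_3)\in F^3$, let $p_{\by}=p_{1,y_1}p_{2,y_2}p_{3,y_3}:E_J\to X$, and let $S_i$ be the support of $u_{i,y_i}$. We count the points of $S_1,S_2,S_3$ separately, so that there are $q^2\sigma$ points in all as $\by$ varies. Call a point of $S_i$ {\it crowded} if another point of $S_i$ has the same image under $p_{\by}$. Two applications of \eqref{eqset} give
$$
\sum_{y_2,y_3}|p_{\by}(S_1)|\ge(1-2\varepsilon)q^2|S_1|,
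$$
and likewise for $S_2$ and $S_3$. Hence there are at most $4\varepsilon q^2\sigma$ crowded points in all.

Call $(\by,x)\in F^3\times X$ {\it simple} if each $S_i$ has exactly one point in the fiber $p_{\by}^{-1}(x)$. By (1), the vector $p_{\by}u_{i,y_i}$ is independent of $i$. So if a fiber contains a point of some $S_i$ but no crowded point, then $(\by,x)$ is simple. A fiber with a crowded point has at least two crowded points and at most two others. Therefore at most $8\varepsilon q^2\sigma$ points lie over pairs that are not simple, and the number of simple pairs is at least
$$
\tfrac13(1-8\varepsilon)q^2\sigma=\tfrac7{24}q^2\sigma.
$$

Let $(\by,x)$ be simple, and let $z_i\in S_i$ be the points over $x$. The values $u_{i,y_i}(z_i)$ are all equal, say to $c\neq 0$. Restricting (1) to the fiber over $x$ gives $p_{j,y_j}(z_i)=p_{i,y_i}(z_j)$. Now $E_J=X\oplus V_1\oplus V_2\oplus V_3$, where $V_i$ is generated by the $b_l-f_{l,y_i}$ with $l\in J_i$, and $p_{i,y_i}$ deletes the component in $V_i$. Hence there is a unique $z\in E_J$ with $p_{i,y_i}(z)=z_i$ for all $i$.

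Let $\Omega(z,c)\subseteq F^3$ be the set of all $\by$ for which $(z,c)$ arises in this way. We denote its coordinate projections by subscripts. We have shown that
$$
\sum_{z,c}|\Omega(z,c)|\ge\tfrac7{24}q^2\sigma.
$$
Fix $(y_1,y_2)$, and suppose that it lies in $\Omega_{12}(z,c)$. Then $z_1=p_{1,y_1}(z)\in S_1$ determines $(z,c)$. In fact, $c=u_{1,y_1}(z_1)$, the point $z_2$ is the only point of $S_2$ with $p_{1,y_1}(z_2)=p_{2,y_2}(z_1)$, and $z_1,z_2$ determine $z$. Thus $\sum_{z,c}|\Omega_{12}(z,c)|\le q\sum_y\wt(u_{1,y})$. Adding the two similar inequalities, we get
$$
\sum_{z,c}\big(|\Omega_{12}(z,c)|+|\Omega_{23}(z,c)|+|\Omega_{31}(z,c)|\big)\le q\sigma.
$$
Consequently, some nonempty $\Omega=\Omega(z,c)$ satisfies
$$
|\Omega|\ge\frac{7q}{24}\big(|\Omega_{12}|+|\Omega_{23}|+|\Omega_{31}|\big)
\ge\frac{7q}{24}\sum_{i=1}^3\frac{|\Omega|}{|\Omega_i|}.
$$
By the inequality between the arithmetic and harmonic means, $\sum_i|\Omega_i|\ge 21q/8>3q/2$. Since $u_{i,y}(p_{i,y}(z))=c$ for all $y\in\Omega_i$, the lemma follows.
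\end{proof}

For each unordered pair of disjoint nonempty sets $I,I'\subseteq\{1,\dots,s\}$, we define a list $\cH(I,I')$ of additive maps on $E_{I\cup I'}$ recursively. If $|I|=|I'|=1$, it consists of the identity. Otherwise, name the sets so that $|I|\ge|I'|$. Put $J_1=I'$, and split $I$ into sets $J_2,J_3$ whose sizes differ by at most one. Let
$$
\cH_1=\cH(J_2,J_3),\qquad \cH_2=\cH(J_1,J_3),\qquad \cH_3=\cH(J_1,J_2),
$$
and define, allowing repetitions,
$$
\cH(I,I')=\big(g\,p_{J_i,y}\ :\ 1\le i\le3,\ y\in F,\ g\in\cH_i\big).
$$
The image of each map in this list has exactly $4|X|$ elements. If both sets have size at most $2^k$ with $k\ge1$, then after at most two steps of the recursion both have size at most $2^{k-1}$. Therefore
\begin{equation}\label{eqsize}
|\cH(I,I')|\le(3q)^{2\lceil\log s\rceil}.
\end{equation}

\begin{prop}\label{proplift}
Let $\cH=\cH(I,I')$ and $v\in\z[E_{I\cup I'}]$.
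\begin{enumerate}
\item If $gv=0$ for all $g\in\cH$, then $p_{I,y}p_{I',y'}v=0$ for all $y,y'\in F$.
\item If $\sigma:=\sum_{g\in\cH}\wt(gv)\le T$, then there is $v'\in\z[E_{I\cup I'}]$ with $\wt(v')\le\sigma$ such that $gv'=gv$ for all $g\in\cH$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $|I\cup I'|$. Both statements are trivial when $|I|=|I'|=1$. Otherwise, we keep the notation of the recursion and write $p_{i,y}=p_{J_i,y}$.

In (1), every map in $\cH_1$ kills $p_{1,y'}v$. By induction, so does $p_{2,y}p_{3,y}=p_{I,y}$.

In (2), the induction hypothesis provides vectors $u_{i,y}$ of total weight at most $\sigma$ such that every map in $\cH_i$ kills $u_{i,y}-p_{i,y}v$. Let $\{i,j,k\}=\{1,2,3\}$. By (1) for $\cH_i$, we have
$$
p_{k,y''}p_{j,y'}u_{i,y}=p_{k,y''}p_{j,y'}p_{i,y}v\qquad(y,y',y''\in F).
$$
Hence $p_{j,y'}u_{i,y}-p_{i,y}u_{j,y'}$ is killed by $p_{k,y''}$ for every $y''$. Its weight is at most $T$, so it is zero by \eqref{eqwt}. Lemma \ref{lemglue} now gives $v'$ with $\wt(v')\le\sigma$ and $p_{i,y}v'=u_{i,y}$ for all $i$ and $y$. This vector has the required images.
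\end{proof}

\section{Lattices generated by vectors of constant weight}

In this section, we construct the lattices on which our quadratic forms will be defined. For a nonzero vector $\bx\in\z^N$, put
$$
\omega(\bx)=4^i\,\wt(\bx),
$$
where $2^i$ is the largest power of $2$ dividing all coordinates of $\bx$. Note that $\omega(\bx)\le\sum_jx_j^2$.

\begin{thm}\label{thmcode}
There is an absolute constant $C_0$ with the following property. For every sufficiently large integer $K$, there are integers
$$
1\le w\le N\le K\cdot2^{\,C_0\sqrt{\log K}\,\log\log K}
$$
and a set $\mathcal B\subseteq\{0,1\}^N$ of vectors of weight $w$, generating a subgroup $\Lambda\subseteq\z^N$, such that
\begin{enumerate}
\item the projection of $\mathcal B$ to the first $K$ coordinates is all of $\{0,1\}^K$;
\item $\omega(\bx)\ge\frac54w$ for every nonzero $\bx\in\Lambda$ with $x_1+\dots+x_N=0$.
\end{enumerate}
\end{thm}

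\begin{proof}
We use the notation of Section 2, with $r$ large. Split $\{1,\dots,s\}$ into two nonempty sets $I,I'$, and put $\cH=\cH(I,I')$, $D=|\cH|$ and $p_y=p_{I,y}p_{I',y}$. Let $\mathcal G$ be the list consisting of $\cH$ and $D$ copies of each $p_y$. It has $G=D(q+1)$ members, each with an image of order $|X|$ or $4|X|$. Define
$$
\Phi:\z[E]\to\bigoplus_{g\in\mathcal G}\z[g(E)]=\z^N,\qquad \Phi(v)=(gv)_{g\in\mathcal G}.
$$
Let $d$ be the largest power of $4$ with $2dG\le T$, and put $W=3d/4$ and $w=WG$. We have $\log q=r+O(\log r)$, and so $\log G=O(r\log r)$ by \eqref{eqsize}. Since $\log T=r^2$ and $|X|=q^{r+1}$, it follows that
\begin{equation}\label{eqpar}
\log N=r^2+O(r\log r),\qquad \log W=r^2+O(r\log r).
\end{equation}
Note also that $2w\le T\le|X|/2$ and $|E|=|X|^9$.

First, we define $\mathcal B$. Call a set $S\subset E$ of size $W$ {\it separated} if every $g\in\mathcal G$ is injective on $S$. In that case, $\Phi(1_S)$ lies in $\{0,1\}^N$ and has weight $w$. If we choose the points of a separated set one at a time, then at most $WG|E|/|X|\le|E|/2$ points are excluded at each step. Hence there are at least $(|E|/2W)^W$ separated sets.

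Fix an additive surjection $\z^{\log|E|}\to E$, and lift the maps $\psi_{j,y}$ of Lemma \ref{lemguv} arbitrarily to maps $\tilde\psi_{j,y}:F^r\to\z^{\log|E|}$. For each positive odd integer $j<d$, define
$$
\lambda_j(v)=\sum_{y\in F}\sum_{a\in E}v(a)\,\tilde\psi_{j,y}(\pi_y(a))\qquad(v\in\z[E]).
$$
The image of $\lambda_j(v)$ in $E$ is $\sum_av(a)a^j$. Since $\pi_y=\pi_yp_y$, the value $\lambda_j(v)$ depends only on $\Phi(v)$. Let $e_j$ be the number of integers $i\ge0$ with $4^ij<d$. Then
$$
\sum_je_j=\sum_{4^i<d}\frac d{2\cdot4^i}\le\frac{2d}3=\frac{8W}9.
$$
By the pigeonhole principle, there is a family $\mathcal S$ of separated sets on which each $\lambda_j(1_S)$ is constant modulo $2^{e_j}$, and for which
$$
|\mathcal S|\ge\left(\frac{|E|}{2W}\right)^W|E|^{-8W/9}=\left(\frac{|X|}{2W}\right)^W\ge2^W.
$$
Let $\mathcal B=\{\Phi(1_S):S\in\mathcal S\}$. Since $2W\le T$, these vectors are distinct by \eqref{eqwt}.

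Next, we prove (2). Let $\bx=\Phi(v)\ne0$ have coordinate sum zero, where $v=\sum_{S\in\mathcal S}c_S1_S$. Then $\sum_Sc_S=0$, and so $\lambda_j(v)\equiv0\pmod{2^{e_j}}$ for all $j$. Since $T\ge2w$, we may assume that $\wt(\bx)\le T$. By Proposition \ref{proplift}(2), there is $v'$ of weight at most $T$ with $gv'=gv$ for all $g\in\cH$. By Proposition \ref{proplift}(1), we also have $p_yv'=p_yv$ for all $y$. Thus
$$
\Phi(v')=\bx,\qquad \sum_{a\in E}v'(a)=0,\qquad \lambda_j(v')\equiv0\pmod{2^{e_j}}.
$$

Write $v'=2^iu$ with $i$ maximal, and let $S_0$ be the set of points at which $u$ is odd. It is nonempty and has even size, so it contains a nonzero element. We claim that $4^i|S_0|\ge d$. If not, then $e_j\ge i+1$ for every odd $j\le|S_0|$. Hence $\lambda_j(u)\equiv0\pmod 2$, that is, $\sum_{a\in S_0}a^j=0$. By squaring, this holds for all $1\le j\le|S_0|$. This contradicts the nonvanishing of the Vandermonde determinant of $S_0-\{0\}$, and the claim follows.

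Since $2^i$ divides $\bx$, the claim and \eqref{eqwt} give
$$
\omega(\bx)\ge4^iD\sum_{y\in F}\wt(p_yv')\ge\frac{31}{32}\,Dqd=\frac{31}{32}\cdot\frac q{q+1}\cdot\frac43\,w\ge\frac54\,w.
$$

Finally, we prove (1). The Sauer--Shelah lemma \cite{sa} says that a subset of $\{0,1\}^N$ with more than $\sum_{i<K}\binom Ni$ elements projects onto $\{0,1\}^K$ along some $K$ coordinates. Since $|\mathcal B|\ge2^W$, statement (1) holds after a permutation of the coordinates whenever $K\le K_r:=\lfloor W/\log(N+1)\rfloor$. By \eqref{eqpar}, we have $\log K_r=r^2+O(r\log r)$. Given a large $K$, choose $r$ with $K_{r-1}<K\le K_r$. Then $\log K=r^2+O(r\log r)$, and therefore
$$
\log(N/K)=O(r\log r)=O\big(\sqrt{\log K}\,\log\log K\big).\qedhere
$$
\end{proof}

\section{The growth of $t(n)$}

In this section, we give the vectors of $\mathcal B$ consecutive norms. The last step, adjoining $\langle n,n,n,n\rangle$, is taken from \cite[Lemma 3.2]{ko}.

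\begin{thm}\label{thmone}
There is an absolute constant $C$ such that, for all sufficiently large $n$,
$$
\log(n+4)\le t(n)\le\log n\cdot2^{\,C\sqrt{\log\log n}\,\log\log\log n}.
$$
In particular, $t(n)=(\log n)^{1+o(1)}$.
\end{thm}

\begin{proof}
The lower bound is \cite[Theorem 4.1]{ko}. For the upper bound, apply Theorem \ref{thmcode} with $K=\lceil\log n\rceil$. Since $n$ is large, we have $5w\le n$. Write $n=aw+\rho$ with $0\le\rho<w$. The linear form $\delta(\bx)=(x_1+\dots+x_N)/w$ equals $1$ on $\mathcal B$, so it is integral on $\Lambda$. Hence
$$
Q(\bx)=a\sum_{j=1}^Nx_j^2+\rho\,\delta(\bx)^2+\sum_{j=1}^K2^{j-1}x_j^2
$$
makes $\Lambda$ a $\z$-lattice.

If $\delta(\bx)\ne0$, then $\sum x_j^2\ge|\sum x_j|\ge w$, and so $Q(\bx)\ge aw+\rho=n$. If $\delta(\bx)=0$ and $\bx\ne0$, then $Q(\bx)\ge\frac54aw\ge\frac54(n-w)\ge n$. On $\mathcal B$, we have $Q(\bx)=n+\sum_{j\le K}2^{j-1}x_j$, which takes every value from $n$ to $2n-1$. By Lagrange's theorem, $\Lambda\perp\langle n,n,n,n\rangle$ is therefore tight $\mathcal T(n)$-universal. Its rank is at most $N+4$.
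\end{proof}

\begin{rmk}\label{rmkgap}
{\rm A tight $\mathcal T(n)$-universal $\z$-lattice has at least $\sqrt n$ vectors of norm at most $n+\sqrt n$. So the bound $t(n)=O(\log n)$ would give lattices of arbitrarily large rank $k$ with $2^{ck}$ vectors whose norms lie within a factor $1+2^{-ck}$ of the minimum, for some fixed $c>0$. This is an approximate form of the open problem of finding lattices with exponentially many minimal vectors (see \cite{bhls} and \cite{lk}).}
\end{rmk}

\section{Lower and upper bounds for $t_m(n)$}

In this section, we fix a positive integer $m$, and implied constants may depend on $m$. By a {\it form} we now mean a positive semidefinite quadratic form on $\z^m$ with an integral Gram matrix. Its minimum is taken over nonzero vectors, and is positive exactly when the form is definite.

\begin{lem}\label{lemtensor}
Let $K,N,w$ be as in Theorem \ref{thmcode}. Let $A$, $R$ and $B_j,B_j'$ $(1\le j\le K)$ be forms such that $A$ is definite and $\min(B_j)\ge\min(B_j')$ for all $j$. Then there is a $\z$-lattice $M$ of rank at most $mN$ such that
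\begin{enumerate}
\item $M$ represents $wA+R+\sum_{j\in J}B_j+\sum_{j\notin J}B_j'$ for every $J\subseteq\{1,\dots,K\}$;
\item $\min(M)\ge\min\big\{\frac54w\min(A),\ w\min(A)+\min(R)+\sum_j\min(B_j')\big\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M=\Lambda\otimes\z^m$. We write its elements as $\bz=(z_1,\dots,z_N)$ with $z_j\in\z^m$. Then $\delta=(z_1+\dots+z_N)/w$ lies in $\z^m$, and we define
$$
Q(\bz)=\sum_{j=1}^NA(z_j)+R(\delta)+\sum_{j=1}^K\big(B_j(z_j)+B_j'(\delta-z_j)\big).
$$
The sublattices $\bx\otimes\z^m$ with $\bx\in\mathcal B$ give (1).

Suppose that $\delta\ne0$. The triangle inequality for $\sqrt A$ gives
$$
\sum_jA(z_j)\ge\sqrt{\min(A)}\,\sum_j\sqrt{A(z_j)}\ge\sqrt{\min(A)}\,\sqrt{A(w\delta)}\ge w\min(A).
$$
For each $j$, one of $z_j$ and $\delta-z_j$ is nonzero. Hence $Q(\bz)$ is at least the second number in (2).

Suppose that $\delta=0$ and $\bz\ne0$. Let $2^i$ be the largest power of $2$ dividing every $z_j$. The vector $\bz$ has $m$ components in $\Lambda$, each with coordinate sum zero, and one of them, say $\bx$, is not divisible by $2^{i+1}$. Whenever $x_j\ne0$, we have $A(z_j)\ge4^i\min(A)$. Thus $Q(\bz)\ge\omega(\bx)\min(A)\ge\frac54w\min(A)$.
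\end{proof}

The bound in Lemma \ref{lemtensor} involves a sum of minima, which in general is smaller than the minimum of the sum. Reduction theory allows us to work with forms for which the two agree.

\begin{lem}\label{lemmink}
There are forms $P_1,\dots,P_k$ with the following properties. For $c\in\z_{\ge0}^k$, put $P(c)=\sum_ic_iP_i$ and $\mu(c)=\sum_i\mu_ic_i$, where $\mu_i=\min(P_i)$. Then $\min(P(c))=\mu(c)$, and every definite form is isometric to some $P(c)$.
\end{lem}

\begin{proof}
Every real positive definite form in $m$ variables is $GL_m(\z)$-equivalent to a Minkowski reduced one, and the closure of the set of reduced forms is a cone defined by finitely many linear inequalities with integer coefficients \cite[Chapter 12]{cas}. By Gordan's lemma, the integral points of such a cone form a finitely generated monoid. Let $P_1,\dots,P_k$ be generators. Every point of the cone is positive semidefinite and attains its minimum at the first basis vector, since both conditions pass to limits. Hence the minimum is additive on the cone.
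\end{proof}

\begin{thm}\label{thmmain}
There is an absolute constant $C$ such that, for every $m\ge1$ and every $n$ sufficiently large in terms of $m$,
$$
\log(n+4)\le t_m(n)\le\log n\cdot2^{\,C\sqrt{\log\log n}\,\log\log\log n}.
$$
In particular, $t_m(n)=(\log n)^{1+o(1)}$ for every fixed $m$.
\end{thm}

\begin{proof}
A tight $\mathcal T_m(n)$-universal $\z$-lattice has minimum at least $n$ and represents $\langle a,\dots,a\rangle$ for all $a\ge n$. Hence $t_m(n)\ge t(n)$, which gives the lower bound. For the upper bound, by Lemma \ref{lemmink}, we need a $\z$-lattice of minimum at least $n$ which represents every $P(c)$ with $\mu(c)\ge n$.

First, we reduce to the finite set
$$
\mathcal C=\{c\in\z_{\ge0}^k:\mu(c)\ge n\ \text{ and }\ c_i<2n\text{ for all }i\}.
$$
For each $i$, take four copies of the $\z$-lattice defined by $nP_i$ on the quotient of $\z^m$ by the radical of $P_i$. Let $U$ be the orthogonal sum of all of them. It has rank at most $4km$ and minimum at least $n$. By Lagrange's theorem, each form $nP(c^*)$ with $c^*\in\z_{\ge0}^k$ is the pullback of the quadratic map of $U$ under some linear map $\z^m\to U$. Given $c$ with $\mu(c)\ge n$, reduce each entry $c_i\ge2n$ modulo $n$ into $[n,2n)$. The result lies in $\mathcal C$. So if $L$ represents $P(c)$ for all $c\in\mathcal C$, then $L\perp U$ represents every member of $\mathcal T_m(n)$.

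Next, we cover $\mathcal C$ by a bounded number of boxes. Let $H=\mu_1+\dots+\mu_k\ge1$, and let $\kappa$ be the largest integer with $2^\kappa H^2\le n/(10k)$. Every point of $\mathcal C$ lies in one of the sets
$$
\mathcal C_l=\{c\in\z_{\ge0}^k:\mu(c)\ge n,\ \mu_lc_l\ge n/k\},\qquad\text{where }\mu_l>0.
$$
Fix such an $l$. With $\bm e_1,\dots,\bm e_k$ the standard basis of $\z^k$, put
$$
\alpha_l=\bm e_l,\quad \beta_l=0,\qquad\text{and}\qquad \alpha_i=\mu_l\bm e_i,\quad \beta_i=\mu_i\bm e_l\quad(i\ne l).
$$
Then $\mu(\alpha_i)\ge\mu(\beta_i)$, with equality for $i\ne l$.

Let $c\in\mathcal C\cap\mathcal C_l$. For $i\ne l$, let $z_i$ be the least nonnegative residue of $\lfloor c_i/\mu_l\rfloor$ modulo $2^\kappa$. Then $c'=c-\sum_{i\ne l}z_i(\alpha_i-\beta_i)$ lies in $\mathcal C_l$. Let $\theta$ be the largest integer with $c'-\theta\bm e_l\in\mathcal C_l$, let $z_l$ be its least nonnegative residue modulo $2^\kappa$, and put $\bar c=c'-z_l\bm e_l$. Then
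\begin{equation}\label{eqbox}
\bar c\in\mathcal C_l\qquad\text{and}\qquad c=\bar c+\sum_{i=1}^kz_i(\alpha_i-\beta_i),\quad 0\le z_i<2^\kappa.
\end{equation}
Since $n=O(2^\kappa)$, each $\bar c_i$ with $i\ne l$ takes only $O(1)$ values as $c$ varies. These entries determine $c_l'-\theta$, and $\bar c_l$ exceeds this number by a multiple of $2^\kappa$ which is at most $c'_l=O(n)$. Hence only $O(1)$ pairs $(l,\bar c)$ occur.

Finally, we attach a $\z$-lattice to each such pair. Put
$$
c^0=\bar c-(2^\kappa-1)\sum_i\beta_i.
$$
The subtracted vector is a multiple of $\bm e_l$ on which $\mu$ is at most $n/(10k)$. Thus $c^0\in\z_{\ge0}^k$ and $\mu(c^0)\ge9n/10$. Let $N$ and $w$ be given by Theorem \ref{thmcode} for $K=k\kappa$, and write $c^0=wa+\rho$ with $a,\rho\in\z_{\ge0}^k$ and all $\rho_i<w$. Since $w\le(\log n)^{1+o(1)}$, for large $n$ we have
$$
w\mu(a)\ge\tfrac9{10}n-wH\ge\tfrac45n.
$$
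Apply Lemma \ref{lemtensor} to $A=P(a)$ and $R=P(\rho)$, taking for $(B_j,B'_j)$ the $K$ pairs
$$
\big(2^eP(\alpha_i),\ 2^eP(\beta_i)\big)\qquad(1\le i\le k,\ 0\le e<\kappa).
$$
By the binary expansions of the $z_i$, the resulting $\z$-lattice $M$ represents
$$
P\Big(c^0+\sum_i\big(z_i\alpha_i+(2^\kappa-1-z_i)\beta_i\big)\Big)=P(c)
$$
for every $c$ of the form \eqref{eqbox}. Moreover, by Lemma \ref{lemmink},
$$
\min(M)\ge\min\big\{\tfrac54w\mu(a),\ \mu(\bar c)\big\}\ge n.
$$

The orthogonal sum of $U$ and these $O(1)$ lattices is therefore tight $\mathcal T_m(n)$-universal, and it has rank $O(N)$. Since $K=O(\log n)$, the upper bound holds with $C=C_0+1$ once $n$ is large in terms of $m$.
\end{proof}

\end{document}
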